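# A sharp and admissible randomization test for analysis of variance under treatment effect heterogeneity

Claude

*Autonomous unpublished manuscript*

## Abstract

In a completely randomized experiment with $J$ treatments, the Fisher randomization test using the studentized statistic $X^2$ is exact under Fisher's null hypothesis and asymptotically conservative under Neyman's. A statistic is constructed that is never smaller than $X^2$ and keeps both properties under the same regularity condition. Its worst-case type I error tends to the nominal level for every choice of the marginal distributions of the potential outcomes. The local power attainable by asymptotically valid tests is characterized by a Gaussian shift experiment with a partially identified covariance matrix. It follows that the new test is admissible among all such tests. It is strictly more powerful than the test using $X^2$ unless the limiting marginal distributions coincide.

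*Keywords:* Admissibility; Coupling; Finite population; Fisher randomization test; One-way layout.

## 1. Introduction

Ding & Dasgupta (2018, Theorem 3) showed that the studentized analysis of variance statistic $X^2$ is asymptotically $\chi^2_{J-1}$ under Fisher's null hypothesis, and asymptotically dominated by $\chi^2_{J-1}$ under Neyman's. One randomization test therefore serves for both hypotheses. Wu & Ding (2021) extended this result to general contrasts, and Cohen & Fogarty (2022) to general statistics by prepivoting. Shi & Ding (2026) obtained normal approximations with many treatments. Sudijono et al. (2026a) proved finite sample validity under Neyman's null hypothesis for binary outcomes and two balanced arms.

Part of the conservativeness of $X^2$ is unavoidable, because the joint distribution of the potential outcomes is not identified. Another part arises because $X^2$ ignores the constraints that the marginal distributions place on it. For two treatments, Aronow et al. (2014) removed the second part by a sharp variance bound, attained at the comonotone coupling; see also Imbens & Menzel (2021). Gao et al. (2024) obtained the sharp bound for one contrast of several treatments by multi-marginal optimal transport. Harshaw et al. (2021) studied admissibility among variance bounds, and Sudijono et al. (2026b) studied minimax estimation. These results do not give a sharp test of $J\ge3$ equal means. The feasible covariance matrices then need not have a largest element, and substituting the comonotone coupling can inflate the type I error.

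We use the whole set of feasible covariance matrices. Theorem 1 gives a statistic $X_*^2\ge X^2$ for which the bound of Ding & Dasgupta still holds and is attained, at every level and for all marginal distributions. Theorem 2 characterizes the local power of all asymptotically valid tests. Theorem 3 shows that none of them improves on the randomization test using $X_*^2$. Proofs are in the Supplementary Material.

## 2. Completely randomized experiments and their rearrangements

The number of treatments $J\ge2$ is fixed, and $d=J-1$. A population is an $N\times J$ table of fixed potential outcomes $Y_i(j)$. Column $j$ has empirical distribution $F_{N,j}$, mean $\bar Y(j)$ and variance $S^2(j)$.

The assignment $W$ is uniform over the allocations that give treatment $j$ to $N_j$ units, where the $N_j$ are given functions of $N$. Let $p_j=N_j/N$, and let $W_i(j)$ indicate that unit $i$ receives treatment $j$. The outcomes observed under treatment $j$ have empirical distribution $\hat F_j$, mean $\bar Y^{\rm obs}(j)$ and variance $s^2_{\rm obs}(j)$, with divisor $N_j-1$. The null hypotheses are
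$$
H_0(\text{Fisher}):\ Y_i(1)=\cdots=Y_i(J)\ \text{ for all } i,\qquad H_0(\text{Neyman}):\ \bar Y(1)=\cdots=\bar Y(J).
$$

The randomization $p$-value of a statistic is the proportion of allocations for which the statistic, recomputed with the observed outcomes held fixed, is at least its observed value. Rejecting when it is at most $\alpha\in(0,1)$ gives an *exact* test: under $H_0(\text{Fisher})$, the rejection probability is at most $\alpha$ for every $N$.

We use the condition of Ding & Dasgupta (2018), making explicit that the variances by which $X^2$ divides do not vanish.

**Condition 1.** For each $j$, $\bar Y(j)$ has a finite limit, $p_j$ and $S^2(j)$ have finite positive limits, and $N^{-1}\max_i|Y_i(j)-\bar Y(j)|^2\to0$.

A *rearrangement* of a population permutes the entries of each column separately. It preserves Condition 1, $H_0(\text{Neyman})$ and the distribution of the sample in each arm. The maximum rejection probability over rearrangements is thus the size of a test for given marginal distributions.

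## 3. Sampling properties of the $X^2$ statistic under Neyman's null hypothesis

Let $C=(I_d,-1_d)$, and let $\bar Y$ and $\bar Y^{\rm obs}$ be the vectors of means. Put $\hat Z=N^{1/2}C\bar Y^{\rm obs}$. In Wald form (Wu & Ding, 2021),
$$
X^2=\hat Z^\top\big[C\,\mathrm{diag}\{s^2_{\rm obs}(j)/p_j\}\,C^\top\big]^{-1}\hat Z .
$$
All test statistics are set to zero if some $s^2_{\rm obs}(j)$ vanishes.

Let $F=(F_1,\ldots,F_J)$ be distributions with finite positive variances $\sigma_j^2$. A coupling $\pi$ of $F$ is a distribution on $\mathbb R^J$ with these marginals. Denote its covariance matrix by $S_\pi$, and define
$$
\Sigma_{\rm Ney}=C\,\mathrm{diag}(\sigma_j^2/p_j)\,C^\top,\qquad \Sigma_\pi=\Sigma_{\rm Ney}-CS_\pi C^\top,\qquad \mathcal V(F)=\{\Sigma_\pi:\pi\text{ is a coupling of }F\}.
$$
The set $\mathcal V(F)$ is compact and convex, and its members are positive semidefinite. The independent coupling gives a positive definite member $\Sigma_{\rm ind}$. If $\pi$ is the empirical distribution of the rows of the population, then $\mathrm{cov}(\hat Z)=N\Sigma_\pi/(N-1)$.

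The statistic $X^2$ replaces $\Sigma_\pi$ by $\Sigma_{\rm Ney}$, which lies in $\mathcal V(F)$ only if the $F_j$ are translates of each other. To measure the loss, let $(Y_1,\ldots,Y_J)$ have the comonotone coupling of $F$, and put
$$
\omega(F)=\mathrm{var}\Big(\sum_j p_jY_j/\sigma_j^2\Big)\Big/\sum_j p_j/\sigma_j^2 .
$$
By the Cauchy–Schwarz inequality, $\omega(F)\le1$, with equality only for translates. Write $F_N=(F_{N,1},\ldots,F_{N,J})$, and let $\xi_1,\xi_2,\ldots$ be independent $\chi^2_1$ variables.

**Proposition 1.** *Under Condition 1 and $H_0(\mathrm{Neyman})$, for every $a\ge J+1$,*
$$
\mathrm{pr}(X^2\ge a)\le \mathrm{pr}\{\xi_1+\cdots+\xi_{d-1}+\omega(F_N)\,\xi_d\ge a\}+o(1).
$$
*Equality holds if the columns are increasing affine functions of each other.*

For $J=2$, the factor $\omega$ gives the bound of Aronow et al. (2014). For $J\geq 3$ it is tempting to replace $\Sigma_{\rm Ney}$ by the comonotone covariance matrix, but the resulting test is invalid.

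**Example 1.** Take $J=3$, equal group sizes, and normal marginals with variances $1,1,\sigma^2$. As $\sigma\to0$, $\Sigma_{\rm Ney}$ tends to $3I_2$, and $\mathcal V(F)$ tends to the set of matrices
$$
\begin{pmatrix}2&-\rho\\-\rho&2\end{pmatrix},\qquad -1\le\rho\le1 .
$$
The comonotone coupling gives $\rho=1$. If in fact $\rho=-1$, the Wald statistic based on $\rho=1$ has limit $3\xi_1+\xi_2/3$. At nominal level $0.05$ its rejection probability exceeds $\mathrm{pr}(\xi_1>2)>0.15$.

## 4. A test statistic that attains the chi-squared bound

Write $Z_\Sigma$ for a $\mathcal N(0,\Sigma)$ vector. For a set $\mathcal V$ as above, define
$$
v_{\mathcal V}(c)=\max_{\Sigma\in\mathcal V}c^\top\Sigma c,\qquad 
\|z\|_{\mathcal V}=\max_{c\ne0}\frac{c^\top z}{v_{\mathcal V}(c)^{1/2}},\qquad 
G_{\mathcal V}(t)=\max_{\Sigma\in\mathcal V}\mathrm{pr}\big(\|Z_\Sigma\|^2_{\mathcal V}\ge t\big).
$$
The function $G_{\mathcal V}$ decreases continuously and strictly from one to zero. Let $t_\alpha(\mathcal V)$ solve $G_{\mathcal V}(t)=\alpha$.

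Put $\hat{\mathcal V}=\mathcal V(\hat F_1,\ldots,\hat F_J)$ and $T=\|\hat Z\|^2_{\hat{\mathcal V}}$. Thus $T$ is the maximum over contrasts of Scheffé (1953), with each contrast studentized by its own sharp variance bound. We define $X_*^2$ as the solution $x$ of
$$
\mathrm{pr}(\chi^2_{J-1}\ge x)=G_{\hat{\mathcal V}}(T).
$$
This last step is prepivoting (Beran, 1988; Cohen & Fogarty, 2022), combined with maximization of a $p$-value over unidentified quantities, as in Rigdon & Hudgens (2015). Let $P_*$ be the randomization $p$-value of $X_*^2$.

**Theorem 1.** *For every data set, $X_*^2\ge T\ge X^2$. Under Condition 1 the following hold, where maxima are over rearrangements of the population.*

1. *Under $H_0(\mathrm{Fisher})$, $X_*^2$ converges in distribution to $\chi^2_{J-1}$.*
2. *Under $H_0(\mathrm{Neyman})$, for every $a>0$,*
$$
\lim_{N\to\infty}\max\ \mathrm{pr}(X_*^2\ge a)=\mathrm{pr}(\chi^2_{J-1}\ge a).
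$$
3. *Whether or not either hypothesis holds, $P_*-G_{\hat{\mathcal V}}(T)\to0$ in probability. The test that rejects when $P_*\le\alpha$ is exact, and under $H_0(\mathrm{Neyman})$,*
$$
\lim_{N\to\infty}\max\ \mathrm{pr}(P_*\le\alpha)=\alpha .
$$

**Remark 1.** Theorem 1 implies Theorem 3 of Ding & Dasgupta (2018), and turns its inequality into an equality for the least favourable rearrangement. It needs neither fourth moments nor convergence of the marginal distributions.

**Remark 2.** For $J=2$, $X_*^2=T$ is the squared difference in means divided by the plug-in variance bound of Aronow et al. (2014). The case of interest is $J\ge3$.

## 5. Local power and admissibility

Theorem 1 leaves open whether a different test could do better. In this section the $p_j$ denote their limits. Fix distributions $F=(F_1,\ldots,F_J)$ with a common mean and finite positive variances, and write $\mathcal V=\mathcal V(F)$ and $t_\alpha=t_\alpha(\mathcal V)$. Call a coupling $\pi$ of $F$ *regular* if $\Sigma_\pi$ is nonsingular. Let $\mathcal W_2$ be the quadratic Wasserstein distance.

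A sequence of populations is *local to* $(\theta,\pi)$ if $N^{1/2}C\bar Y\to\theta\in\mathbb R^d$ and the empirical distribution of the rows tends to $\pi$ in $\mathcal W_2$. Such sequences satisfy Condition 1. They exist, even with $N^{1/2}C\bar Y=\theta$ exactly: draw rows independently from $\pi$ and shift the columns.

**Definition 1.** A test $\phi=(\phi_N)$ is any sequence of measurable functions of the assignment and the observed outcomes, with values in $[0,1]$. It is *valid* if $\limsup E(\phi_N)\le\alpha$ for every sequence of populations satisfying Condition 1 and $H_0(\text{Neyman})$. Its *local power* $\beta(\phi;\theta,\pi)$ is the infimum of $\liminf E(\phi_N)$ over the sequences local to $(\theta,\pi)$.

**Remark 3.** The infimum is needed to exclude superefficiency. Fix one sequence local to $(\theta,\pi)$ with $\theta\neq0$, and let a valid test also reject whenever the data agree with it. A null sequence satisfying Condition 1 differs from the fixed one in a diverging number of entries. The modified test is therefore still valid, yet it has power one along the fixed sequence.

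**Theorem 2.**

1. *For every valid test $\phi$ there is a measurable $\psi:\mathbb R^d\to[0,1]$ such that, for all $\theta$ and all regular $\pi$,*
$$
E\psi(Z_{\Sigma_\pi})\le\alpha,\qquad \beta(\phi;\theta,\pi)\le E\psi(\theta+Z_{\Sigma_\pi}).\tag{1}
$$
2. *Conversely, let $\psi$ satisfy the first inequality in (1) for all regular $\pi$. There are exact and valid tests $\phi^\epsilon$ such that $\beta(\phi^\epsilon;\theta,\pi)\to E\psi(\theta+Z_{\Sigma_\pi})$ as $\epsilon\to0$, for all $\theta$ and all regular $\pi$.*

This is a finite population analogue of Le Cam's representation theorem for tests (van der Vaart, 1998, Ch. 15). The same $\psi$ serves for all couplings, and $\phi$ may be tailored to $F$. Part 2 shows that exactness under $H_0(\text{Fisher})$ costs no local power.

Let $\phi^*$ and $\phi^X$ be the level-$\alpha$ randomization tests using $X_*^2$ and $X^2$.

**Theorem 3.** *For all $\theta$ and all regular $\pi$,*
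$$
\beta(\phi^*;\theta,\pi)=\mathrm{pr}\big(\|\theta+Z_{\Sigma_\pi}\|^2_{\mathcal V}\ge t_\alpha\big).\tag{2}
$$

1. *The test $\phi^*$ is admissible. That is, if a valid test has local power at least (2) for all $\theta\ne0$ and all regular $\pi$, then its local power equals (2) for all of them.*
2. *Unless $F_1=\cdots=F_J$, we have $\beta(\phi^*;\theta,\pi)>\beta(\phi^X;\theta,\pi)$ for all $\theta$ and all regular $\pi$. If $F_1=\cdots=F_J$, the two local powers agree.*

As in the normal linear model, one cannot ask for a uniformly most powerful test. At small levels, however, $\phi^*$ comes close to the best test for every alternative at once. Let $\Phi$ be the standard normal distribution function, and let $z_\alpha$ and $x_\alpha$ be the upper $\alpha$ quantiles of $\mathcal N(0,1)$ and $\chi^2_{J-1}$.

**Corollary 1.** *With infima over regular couplings, every valid test satisfies*
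$$
\inf_\pi\beta(\phi;\theta,\pi)\le\Phi(\|\theta\|_{\mathcal V}-z_\alpha).
$$
*Whenever $\|\theta\|_{\mathcal V}\ge t_\alpha^{1/2}$,*
$$
\inf_\pi\beta(\phi^*;\theta,\pi)\ge\Phi(\|\theta\|_{\mathcal V}-t_\alpha^{1/2}).
$$
*Moreover, $0\le t_\alpha^{1/2}-z_\alpha\le x_\alpha^{1/2}-z_\alpha$. The last quantity does not depend on $F$ or the $p_j$, and tends to zero as $\alpha\to0$.*

**Remark 4.** The test $\phi^X$ measures the alternative by $\theta^\top\Sigma_{\rm Ney}^{-1}\theta$ instead of $\|\theta\|^2_{\mathcal V}$. Because $\Sigma_{\rm ind}\succeq(1-\max_jp_j)\Sigma_{\rm Ney}$, the ratio of the second quantity to the first lies between $1$ and $(1-\max_jp_j)^{-1}$. In Example 1, a shift of the first mean gives the upper value $3/2$ as $\sigma\to0$.

## 6. Discussion

The proof of Theorem 1 also gives simultaneous confidence intervals for all contrasts $c^\top C\bar Y$, namely
$$
c^\top C\bar Y^{\rm obs}\pm\{t_\alpha(\hat{\mathcal V})\,v_{\hat{\mathcal V}}(c)/N\}^{1/2}.
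$$
Their minimum joint coverage over rearrangements tends to $1-\alpha$.

The price of sharpness is computation. Each $v_{\hat{\mathcal V}}(c)$ is the value of a linear programme with up to $\prod_jN_j$ variables, and $G_{\hat{\mathcal V}}$ requires a global maximization in at most $J(J-1)/2$ dimensions. Approximations to $\hat{\mathcal V}$ and $G_{\hat{\mathcal V}}$ with vanishing errors leave the limits unchanged, and exactness holds for any statistic. Proposition 1 offers a simpler correction that needs only sorting.

Our guarantees under $H_0(\text{Neyman})$ are asymptotic with $J$ fixed. We have not studied their finite sample accuracy.

# Supplementary Material

§ S1 gives lemmas, § S2 proves the results on type I error, and § S3 proves those on power.

## S1. Lemmas

We use the finite population central limit theorem of Li & Ding (2017, Theorem 5). It states that if Condition 1 holds and the covariance matrix of the rows tends to $S$, then
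$$
N^{1/2}(\bar Y^{\rm obs}-\bar Y)\to\mathcal N\{0,\mathrm{diag}(S_{jj}/p_j)-S\}\tag{S1}
$$
in distribution.

A change of coordinates will be convenient. Put $q_j=p_j^{1/2}$ and $D=\mathrm{diag}(\sigma_j^2/p_j)$, and let $\tilde Y_j$ be $Y_j$ standardized to mean zero and variance one. The maps $c\mapsto u=D^{1/2}C^\top c$ and $z\mapsto D^{1/2}C^\top\Sigma_{\rm Ney}^{-1}z$ identify contrasts and observations with elements of
$$
\mathcal L=\Big\{u\in\mathbb R^J:\sum_ju_jq_j/\sigma_j=0\Big\}.
$$
They preserve the pairing $c^\top z$, and turn $\Sigma_{\rm Ney}$ into the identity on $\mathcal L$. Moreover,
$$
c^\top\Sigma_\pi c=|u|^2-\mathrm{var}_\pi\Big(\sum_ju_jq_j\tilde Y_j\Big).\tag{S2}
$$
The variance in (S2) is at most $(\sum_j|u_j|q_j)^2\le|u|^2$, so $\Sigma_\pi$ is positive semidefinite. The set $\mathcal V(F)$ is compact because the couplings form a weakly compact set on which the products $Y_jY_l$ are uniformly integrable.

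Convergence of sets of matrices refers to the Hausdorff distance. The first lemma uses a standard one-dimensional transport bound; see Bobkov & Ledoux (2019).

**Lemma S1.** *Let $H$ be a distribution with variance $\sigma^2$, supported within distance $M$ of its mean. Let $\hat H$ be the empirical distribution of $n$ independent draws from $H$, or of a simple random sample of size $n$ from a population with distribution $H$. Then $E\,\mathcal W_2^2(\hat H,H)\le3M\sigma n^{-1/2}$.*

*Proof.* Take the mean to be zero. Apply $(a-b)^2\le2\big|a|a|-b|b|\big|$ to the two quantile functions. This gives
$$
\mathcal W_2^2(\hat H,H)\le4\int_{-M}^M|x|\,|\hat H(x)-H(x)|\,dx .
$$
Under either sampling scheme, $E|\hat H-H|\le\{H(1-H)/n\}^{1/2}$. Also $\int|x|H(1-H)\,dx\le\sigma^2/2$ and $\int_{-M}^M|x|\,dx=M^2$. The Cauchy–Schwarz inequality completes the proof. ∎

**Lemma S2.** *Under Condition 1, the distance between $\hat{\mathcal V}$ and $\mathcal V(F_N)$ tends to zero in probability. For any $\Sigma_N\in\mathcal V(F_N)$, there are rearrangements whose row distributions $\pi_N$ satisfy $\Sigma_{\pi_N}-\Sigma_N\to0$.*

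*Proof.* Given $Y$ with marginals $F$, the gluing lemma provides $Y'$ with any marginals $F'$ such that $E(Y_j-Y_j')^2=\mathcal W_2^2(F_j,F_j')$ for all $j$. If the variances are bounded and these distances tend to zero, then the covariance matrices of $Y$ and $Y'$ differ by $o(1)$, uniformly over couplings. The first claim now follows from Lemma S1.

For the second, draw $N$ independent rows from a coupling that gives $\Sigma_N$. Their sample covariance matrix differs from that of the coupling by $o_p(1)$, since each product of centred coordinates has variance $o(N)$. Replace the entries of each column by those of the original column, in the same rank order. The result is a rearrangement. By Lemma S1, the mean squared change in each column is $o_p(1)$. A suitable realization for each $N$ proves the claim. ∎

**Lemma S3.** *Let $\mathcal V$ range over the compact convex sets of positive semidefinite matrices that contain a nonsingular matrix.*

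1. *The norm $\|z\|_{\mathcal V}$ is continuous in $(z,\mathcal V)$. It satisfies $\|\Sigma^{1/2}x\|_{\mathcal V}\le|x|$ for $\Sigma\in\mathcal V$, and $\|z\|^2_{\mathcal V}$ is the infimum of $z^\top\Sigma^{-1}z$ over nonsingular $\Sigma\in\mathcal V$.*
2. *The function $G_{\mathcal V}(t)$ is continuous in $(t,\mathcal V)$ and strictly decreasing in $t\geq 0$. It satisfies $\mathrm{pr}(\chi_1^2\ge t)\le G_{\mathcal V}(t)\le\mathrm{pr}(\chi_d^2\ge t)$.*

*Proof.* The function $v_{\mathcal V}^{1/2}$ is a norm that varies continuously with $\mathcal V$, and $\|\cdot\|_{\mathcal V}$ is its dual. The inequality in part 1 follows from $c^\top\Sigma^{1/2}x\le v_{\mathcal V}(c)^{1/2}|x|$. By the minimax theorem,
$$
\|z\|_{\mathcal V}^2=\sup_c\min_{\Sigma\in\mathcal V}(2c^\top z-c^\top\Sigma c)=\min_{\Sigma\in\mathcal V}\sup_c(2c^\top z-c^\top\Sigma c).
$$
Mixing a minimizer with weight $\epsilon$ of a nonsingular member multiplies the last supremum by at most $(1-\epsilon)^{-1}$. This proves part 1.

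Part 1 gives the upper bound on $G_{\mathcal V}$. For the lower bound, fix $c\neq 0$ and take $\Sigma$ attaining $v_{\mathcal V}(c)$. By polar coordinates, $\|Z_\Sigma\|^2_{\mathcal V}$ has no atom in $(0,\infty)$, and its tail probability is strictly decreasing unless $\Sigma=0$. That probability is therefore continuous in $(t,\Sigma,\mathcal V)$ for $t>0$. Maximization over $\Sigma\in\mathcal V$ preserves continuity and strict monotonicity. Continuity at $t=0$ follows from the lower bound. ∎

The next lemma is what makes Theorem 3 hold without any restriction on $F$.

**Lemma S4.** *Let $\mathcal V=\mathcal V(F)$ and $t>0$. Every $\Sigma$ attaining the maximum in $G_{\mathcal V}(t)$ is nonsingular.*

*Proof.* We work in $\mathcal L$, where $\|z\|_{\mathcal V}\ge|z|$ by (S2). Let $\Sigma_0\in\mathcal V$ be singular, with unit null vector $e$. Both inequalities following (S2) are then equalities at $u=e$. Hence $e_j=s_jq_j$ for signs $s_j$, and the variables $s_j\tilde Y_j$ are all equal almost surely.

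It follows that $\Sigma_0=I-ee^\top$, so $Z_{\Sigma_0}$ is standard normal in $\mathcal L_0=\mathcal L\cap e^\perp$. By Lemma S3, $\|Z_{\Sigma_0}\|^2_{\mathcal V}=|Z_{\Sigma_0}|^2\sim\chi^2_{d-1}$. We exhibit a member of $\mathcal V$ with a larger tail probability at $t$.

Put $\gamma_j=s_j/\sigma_j$, and associate with $u$ the numbers $x_j=s_jq_ju_j$. Then
$$
\sum_ju_jq_j\tilde Y_j=\sum_jx_js_j\tilde Y_j,\qquad u\in\mathcal L_0\iff\sum_jx_j=\sum_j\gamma_jx_j=0 .
$$
The vector $e\in\mathcal L$ has $x_j=p_j$, so $\sum_j\gamma_jp_j=0$ and the $\gamma_j$ take both signs.

First suppose that the $\gamma_j$ take only two values. Keep the joint distribution within each sign class, and make the two classes independent. For $u\in\mathcal L_0$ the $x_j$ sum to zero within each class. The new covariance is therefore $I-\delta ee^\top$, where $\delta<1$ is the sum of the squares of the two class totals of the $p_j$. Its tail probability is at least
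$$
\mathrm{pr}\{\xi_1+\cdots+\xi_{d-1}+(1-\delta)\xi_d\ge t\}>\mathrm{pr}(\chi^2_{d-1}\ge t).
$$

Otherwise, some $\gamma_l$ lies strictly between the smallest and the largest $\gamma_j$. It is then a convex combination of the other $\gamma_j$ with positive weights. So some $u\in\mathcal L_0$ has $x_l>0$ and $x_j<0$ for all $j\ne l$. Choose a nonempty open cone $O\subset\mathcal L_0$ and $\kappa>0$ such that $u'=u+\kappa|u|e$ has this sign pattern for all $u\in O$.

The numbers $x_j'$ associated with $u'$ sum to $\kappa|u|$. Under every coupling, the triangle inequality shows that $\sum_jx'_js_j\tilde Y_j$ has standard deviation at least $x_l'-\sum_{j\ne l}|x_j'|=\kappa|u|$. By (S2), $v_{\mathcal V}(u')\le|u|^2$. Pairing with $u'$ gives
$$
\|u+we\|_{\mathcal V}\ge|u|+\kappa w\qquad(u\in O,\ w\ge0).\tag{S3}
$$

Now let $Z=(1-\epsilon)^{1/2}Z_{\Sigma_0}+\epsilon^{1/2}Z'$, where $Z'\sim\mathcal N(0,\Sigma_{\rm ind})$ is independent of $Z_{\Sigma_0}$. The covariance of $Z$ lies in $\mathcal V$. Write $Z=u+we$ with $u\in\mathcal L_0$. The covariance of $u$ is at least $(1-\epsilon)I$, so
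$$
\mathrm{pr}(|u|^2\ge t)\ge\mathrm{pr}(\chi^2_{d-1}\ge t)-O(\epsilon).
$$
By (S3), we also have $\|Z\|^2_{\mathcal V}\ge t$ on the disjoint event
$$
\{u\in O,\quad t^{1/2}-\kappa\epsilon^{1/2}\le|u|<t^{1/2},\quad w\ge\epsilon^{1/2}\}.
$$
For $Z'$ in the set $\{|Z'|\le2,\ e^\top Z'\ge1\}$, which has positive probability, we have $w\ge\epsilon^{1/2}$. The conditional density of $u$ is then bounded below on the ball of radius $t^{1/2}$, uniformly for small $\epsilon$. The event therefore has probability at least a positive multiple of $\epsilon^{1/2}$. For small $\epsilon$ this exceeds the $O(\epsilon)$ loss. ∎

## S2. Proofs of the results on type I error

*Proof of Proposition 1.* Pass to a subsequence along which the row covariance matrices converge and $\omega(F_N)\to\omega$. By (S1) and Lemma S1, $X^2$ tends in distribution to $\sum_{i\le d}\lambda_i\xi_i$. Here the $\lambda_i\in[0,1]$ are the limiting eigenvalues of the form (S2) on $\mathcal L$.

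The variance term in (S2) has trace one on $\mathbb R^J$. At the unit normal to $\mathcal L$ it equals $\mathrm{var}_\pi(\sum_jp_jY_j/\sigma_j^2)/\sum_jp_j/\sigma_j^2$. This is at most $\omega(F_N)$, because the comonotone coupling maximizes every covariance. Hence $\sum_i\lambda_i\le d-1+\omega$. Increase the $\lambda_i$ within $[0,1]$ until equality holds. The resulting vector is majorized by $(1,\ldots,1,\omega)$.

It remains to show that $\Psi(\lambda)=\mathrm{pr}(\sum_i\lambda_i\xi_i\ge a)$ is Schur-convex on $(0,1]^d$, and so by continuity on $[0,1]^d$. We follow the method of Bock et al. (1987). Comparing Laplace transforms gives
$$
\frac{\partial\Psi}{\partial\lambda_i}-\frac{\partial\Psi}{\partial\lambda_l}=-2(\lambda_i-\lambda_l)f'(a).
$$
Here $f$ is the density of $\sum_h\lambda_h\xi_h+\lambda_i(\xi_{d+1}+\xi_{d+2})+\lambda_l(\xi_{d+3}+\xi_{d+4})$. By polar coordinates, this variable is a $\chi^2_{d+4}$ variable times an independent factor in $(0,1]$. Hence $f'(a)\le0$ for $a\ge d+2=J+1$, which gives Schur-convexity.

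For increasing affine columns, the variance term in (S2) has rank one and the coupling is comonotone. The eigenvalues are then exactly $(1,\ldots,1,\omega)$. ∎

*Proof of Theorem 1.* Every member of $\hat{\mathcal V}$ is bounded above by $C\,\mathrm{diag}\{s^2_{\rm obs}(j)/p_j\}C^\top$, so $T\ge X^2$. The upper bound on $G_{\hat{\mathcal V}}$ in Lemma S3 gives $X_*^2\ge T$.

For the limits, it suffices to find a suitable further subsequence within any subsequence. By Blaschke's selection theorem we may assume that $\mathcal V(F_N)\to\mathcal V$. The limit contains a nonsingular matrix, namely the limit of $\Sigma_{\rm ind}$.

Take any sequence of rearrangements, and pass to a subsequence along which their row covariance matrices converge. By (S1) and Lemma S2,
$$
(\hat Z-N^{1/2}C\bar Y,\ \hat{\mathcal V})\to(Z_\Sigma,\mathcal V)\tag{S4}
$$
in distribution, for some $\Sigma\in\mathcal V$. By Lemma S2, every $\Sigma\in\mathcal V$ arises in this way.

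Under $H_0(\text{Neyman})$, Lemma S3 and (S4) show that $G_{\hat{\mathcal V}}(T)$ tends in distribution to $G_{\mathcal V}(\|Z_\Sigma\|^2_{\mathcal V})$, which has no atom in $(0,1)$. Therefore
$$
\mathrm{pr}\{G_{\hat{\mathcal V}}(T)\le\alpha\}\to\mathrm{pr}\{\|Z_\Sigma\|^2_{\mathcal V}\ge t_\alpha(\mathcal V)\}\le\alpha,\tag{S5}
$$
with equality when $\Sigma$ attains the maximum in $G_{\mathcal V}\{t_\alpha(\mathcal V)\}$. Taking $\alpha=\mathrm{pr}(\chi^2_d\ge a)$ proves part 2.

Under $H_0(\text{Fisher})$, the true $\Sigma$ is the limit of $\Sigma_{\rm Ney}$, so it is the largest element of $\mathcal V$. Then $\|Z_\Sigma\|^2_{\mathcal V}=Z_\Sigma^\top\Sigma^{-1}Z_\Sigma\sim\chi^2_d$, and $G_{\mathcal V}$ is the $\chi^2_d$ tail function. This proves part 1.

For part 3, consider the population whose $J$ columns all equal the vector of observed outcomes. It satisfies $H_0(\text{Fisher})$. By Lemma S1, its mean converges in probability, and its variance converges in probability to a positive limit. Its maximum squared deviation is $o(N)$ for every assignment.

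Every subsequence thus has a further one along which this population satisfies Condition 1 almost surely. By part 1 and Pólya's theorem, the randomization distribution function of $X_*^2$ converges uniformly, in probability, to that of $\chi^2_d$. Hence $P_*=G_{\hat{\mathcal V}}(T)+o_p(1)$. This holds along every sequence of rearrangements, so (S5) applies to $P_*$ as well. Exactness holds for any randomization test. ∎

## S3. Proofs of the results on power

*Proof of Theorem 2, part 1.* We construct random populations for which the data reduce to one Gaussian vector.

Without loss of generality the common mean of the $F_j$ is zero. We may also replace $\phi_N$ by its average over relabellings of the units. The new rejection probability is the average of the old ones over relabelled populations, so validity is preserved and local power does not decrease. Thus $\phi_N$ depends only on the unordered outcomes in each arm.

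*Step 1: the populations.* Fix $\theta$, a regular $\pi$ and an integer $k\ge2$. Partition the line into intervals of length $2^{-k}$ covering $[-k,k)$, and two tails. Replace each coordinate of $Y\sim\pi$ by its conditional mean given its own cell, and call the resulting distribution $\pi_k$. Then $\pi_k\to\pi$ in $\mathcal W_2$. The marginals $F_j^{(k)}$ of $\pi_k$ have mean zero and finite supports $A_j$, and do not depend on $\pi$.

Put $g=\lfloor N/k\rfloor$, $m=\lfloor N^{2/3}\rfloor$ and $n=N-g-m$. Generate three groups of units, independently of the assignment.

- The $n$ *core* units have independent rows from $\pi_k$.
- For the $m$ *masking* units, independently for each $j$, draw $\nu_j$ uniformly from the simplex of distributions on $A_j$. Then fill column $j$ with independent draws from $\nu_j$.
- The $g$ *adjusting* units have $Y_i(J)=0$ and $Y_i(j)=b_j+\eta_{ij}-\bar\eta_j$ for $j\le d$. The $\eta_{ij}$ are independent standard normal variables, with column means $\bar\eta_j$.

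Let $R$ be the vector of column totals over core and masking units, and define $b$ by $gb+CR=N^{1/2}\theta$. Then $N^{1/2}C\bar Y=\theta$ exactly.

Since $R=O_p(N^{2/3})$, we have $b=o_p(1)$. The empirical distribution of the rows therefore tends in $\mathcal W_2$, in probability, to
$$
\pi_k'=(1-k^{-1})\pi_k+k^{-1}\{\mathcal N(0,I_d)\otimes\delta_0\}.
$$
Also $\pi_k'\to\pi$ in $\mathcal W_2$ as $k\to\infty$.

*Step 2: reduction of the data.* Let $g_j$ and $m_j$ count the adjusting and masking units in arm $j$. Both $g_j/g$ and $m_j/m$ tend to $p_j$ in probability, and we ignore the event that some $g_j$ is zero. Let $K_j$ be the vector of counts of the values in $A_j$ observed on core and masking units in arm $j$.

For $j\le d$, the adjusting outcomes observed in arm $j$ have mean $b_j+\zeta_j$. Given $W$, the $\zeta_j$ are independent $\mathcal N(0,g_j^{-1}-g^{-1})$ variables. They are independent of the core and masking rows, and of the residuals of the adjusting outcomes from their arm means. The distribution of these residuals depends only on the $g_j$.

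Let $U$ consist of the $g_j$, the $K_j$ and these residuals. Put $\hat R_j=(N/N_j)\sum_{y\in A_j}yK_j(y)$ and
$$
Z_N=N^{-1/2}\{g(b+\zeta)+C\hat R\}=\theta+N^{-1/2}C(\hat R-R)+N^{-1/2}g\zeta .
$$
The unordered outcomes in each arm can be recovered from $(U,Z_N)$. Hence $\phi_N=f_N(U,Z_N)$ for a function $f_N$ that does not depend on $(\theta,\pi)$.

We claim that there is a distribution $Q_N$, not depending on $(\theta,\pi)$, such that
$$
\big\|\mathrm{law}(U,Z_N)-Q_N\otimes\mathcal N(\theta,\Omega_k)\big\|_{\rm TV}\to0,\tag{S6}
$$
where
$$
\Omega_k=(1-k^{-1})\Sigma_{\pi_k}+k^{-1}\mathrm{diag}(p_j^{-1}-1)_{j\le d}.
$$

To prove this, write $\hat R_j-R_j$ as the sum of $\{W_i(j)N/N_j-1\}Y_i(j)$ over core and masking units. Given the population, the masking part has mean zero and variance $O(m)=o(N)$. Denote the core part by $N^{1/2}L_N$. Given $W$, it is a sum of independent, bounded, centred vectors. So the conditional distribution of $CL_N$ tends weakly, in probability, to $\mathcal N\{0,(1-k^{-1})\Sigma_{\pi_k}\}$.

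The conditional covariance of $N^{-1/2}g\zeta$ tends in probability to the second, positive definite, term of $\Omega_k$. Convolution with this Gaussian variable has two consequences.

- Replacing $Z_N$ by $Z_N'=\theta+CL_N+N^{-1/2}g\zeta$ changes the joint law with $U$ by $o(1)$ in total variation.
- The law of $Z_N'$ given $W$ tends to $\mathcal N(\theta,\Omega_k)$ in total variation, in probability.

Now condition on $W$ and the core rows. Then $U$ and $Z_N'$ are independent. The masking counts in arm $j$ are Dirichlet–multinomial with all parameters one, so they are uniform over the nonnegative integer vectors with total $m_j$. Let $K_j^{\rm c}$ denote the core counts. The $K_j$ are thus independent and uniform on the sets $\Delta_j(K_j^{\rm c})$, where
$$
\Delta_j(x)=\Big\{h\in\mathbb Z^{A_j}:h\ge x,\ \sum_yh(y)=N_j-g_j\Big\}.
$$

Put $\kappa_j(y)=\lfloor nN_jF_j^{(k)}(\{y\})/N\rfloor$, so that $K_j^{\rm c}-\kappa_j=O_p(N^{1/2})$. The sets $\Delta_j(K_j^{\rm c})$ and $\Delta_j(\kappa_j)$ intersect in $\Delta_j(K_j^{\rm c}\vee\kappa_j)$. Each of these three sets has cardinality
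$$
\binom{r+|A_j|-1}{|A_j|-1}\quad\text{for some }r=m_j+O_p(N^{1/2}).
$$
Since $m_j$ has order $N^{2/3}$, the ratios of the three cardinalities tend to one in probability. The uniform distributions on $\Delta_j(K_j^{\rm c})$ and $\Delta_j(\kappa_j)$ are therefore $o_p(1)$ apart in total variation.

So the conditional law of $U$ is within $o_p(1)$ of a law that depends only on $(g_1,\ldots,g_J)$, and not on the core rows, $\theta$ or $\pi$. Averaging first over the core rows and then over $W$ proves (S6).

*Step 3: passage to fixed populations.* Put $\psi_{k,N}(z)=\int f_N(u,z)\,Q_N(du)$. By (S6), the rejection probability $B_{k,N}$, averaged over the random population, satisfies
$$
B_{k,N}=E\psi_{k,N}(\theta+Z_{\Omega_k})+o(1).
$$

The functions with values in $[0,1]$ form a weak-star sequentially compact subset of $L^\infty(\mathbb R^d)$. For each $k$, choose a subsequence in $N$ along which $\psi_{k,N}\to\psi_k$. Then choose a subsequence in $k$ along which $\psi_k\to\psi$. These choices do not involve $(\theta,\pi)$. Because $\Omega_k\to\Sigma_\pi$ and $\Sigma_\pi$ is nonsingular, the normal densities converge in $L^1$. Along the chosen subsequences, therefore,
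$$
\lim_k\lim_NB_{k,N}=E\psi(\theta+Z_{\Sigma_\pi}).
$$

Choose increasing $N(k)$ in the $k$th subsequence such that $B_{k,N(k)}$ is within $1/k$ of its limit in $N$. Require also that, with probability at least $1-1/k$, the row distribution is within $1/k$ of $\pi_k'$. Among the populations with the latter property, one has rejection probability at most $B_{k,N(k)}+1/k$, and one has rejection probability at least $B_{k,N(k)}-1/k$.

Complete either choice to a sequence local to $(\theta,\pi)$ with $N^{1/2}C\bar Y=\theta$ for all $N$. The first choice gives the second inequality in (1). With $\theta=0$, the second choice satisfies Condition 1 and $H_0(\text{Neyman})$, so validity gives the first inequality. ∎

*Proof of Theorem 2, part 2.* For $0<\epsilon<1$, define
$$
\psi_\epsilon(z)=E\psi\{(1-\epsilon)^{1/2}z+\epsilon^{1/2}Z_{\Sigma_{\rm ind}}\}.
$$
This function is continuous. For every $\Sigma\in\mathcal V$, the matrix $(1-\epsilon)\Sigma+\epsilon\Sigma_{\rm ind}$ is a nonsingular member of $\mathcal V$, so $E\psi_\epsilon(Z_\Sigma)\le\alpha$. Put
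$$
\phi_N'=\frac{\alpha\,\psi_\epsilon(\hat Z)}{\max\{\alpha,\ \max_{\Sigma\in\hat{\mathcal V}}E\psi_\epsilon(Z_\Sigma)\}},\qquad 
\phi_N^\epsilon=\frac{\alpha\,\phi_N'}{\max(\alpha,\bar\phi_N')},
$$
where $\bar\phi_N'$ is the average of $\phi_N'$ over all allocations, with the observed outcomes held fixed.

By (S4), $\phi'$ is valid, and hence so is $\phi^\epsilon$. Under $H_0(\text{Fisher})$ we have $\bar\phi_N'=E(\phi_N')$, so $\phi^\epsilon$ is exact.

Along sequences local to $(\theta,\pi)$, both denominators tend to $\alpha$ in probability. For the first, this holds because $\hat{\mathcal V}\to\mathcal V$. For the second, apply the validity of $\phi'$ to the population built from the observed outcomes, as in the proof of Theorem 1. Hence $\beta(\phi^\epsilon;\theta,\pi)=E\psi_\epsilon(\theta+Z_{\Sigma_\pi})$. For regular $\pi$, this tends to $E\psi(\theta+Z_{\Sigma_\pi})$ as $\epsilon\to0$, by $L^1$ convergence of the normal densities. ∎

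*Proof of Theorem 3.* Formula (2) follows from (S4) and part 3 of Theorem 1. Let $\mathcal A=\{z:\|z\|^2_{\mathcal V}<t_\alpha\}$, and let $\psi^*$ be the indicator of its complement. By Lemma S4, there is a regular coupling $\pi_0$ for which $P_0=\mathcal N(0,\Sigma_{\pi_0})$ satisfies $\int\psi^*\,dP_0=\alpha$.

For part 1, let $\phi$ be as stated, and take $\psi$ from Theorem 2. We show that $\psi=\psi^*$ almost everywhere, by the argument of Birnbaum (1955) and Stein (1956).

Suppose not. Since $\int\psi\,dP_0\le\alpha$, we must have $\psi<1$ on a set of positive measure outside the closure of $\mathcal A$. That region is a countable union of open half-spaces. On one of them, say $\{z:c^\top z>a\}$, the function $\psi^*-\psi=1-\psi$ is nonnegative and has positive integral.

At $\theta=s\Sigma_{\pi_0}c$, the difference between the powers of $\psi^*$ and $\psi$ is a positive multiple of
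$$
\int(\psi^*-\psi)\exp\{s(c^\top z-a)\}\,dP_0(z).
$$
Off the half-space the integrand is at least $-1$ for $s>0$, so the integral tends to infinity with $s$. By (1), $\beta(\phi;\theta,\pi_0)<\beta(\phi^*;\theta,\pi_0)$ for large $s$, a contradiction. Thus $\psi=\psi^*$ almost everywhere, and (1) bounds the local power of $\phi$ by (2) for every regular $\pi$.

For part 2, the argument for (2), applied to $X^2$, shows that
$$
\beta(\phi^X;\theta,\pi)=\mathrm{pr}(\theta+Z_{\Sigma_\pi}\notin\mathcal A_X),\qquad \mathcal A_X=\{z:z^\top\Sigma_{\rm Ney}^{-1}z<x_\alpha\}.
$$
We have $\mathcal A\subset\mathcal A_X$, because $\|z\|^2_{\mathcal V}\ge z^\top\Sigma_{\rm Ney}^{-1}z$ and $t_\alpha\le x_\alpha$. If the $F_j$ are equal, then $\Sigma_{\rm Ney}\in\mathcal V$ and the two sets coincide.

Otherwise the $F_j$, which have a common mean, are not all translates of each other. So $\Sigma_{\pi_0}\preceq\Sigma_{\rm Ney}$ and $\Sigma_{\pi_0}\ne\Sigma_{\rm Ney}$. Then $P_0(\mathcal A_X)>1-\alpha=P_0(\mathcal A)$, and $\mathcal A_X\setminus\mathcal A$ has positive Lebesgue measure. It has positive probability under every nonsingular normal distribution, which gives the strict inequality. ∎

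*Proof of Corollary 1.* By (1) and the Neyman–Pearson lemma,
$$
\beta(\phi;\theta,\pi)\le\Phi\{(\theta^\top\Sigma_\pi^{-1}\theta)^{1/2}-z_\alpha\}.
$$
Taking the infimum over regular $\pi$ and using Lemma S3 gives the upper bound.

For the lower bound, choose $c$ with $v_{\mathcal V}(c)=1$ and $c^\top\theta=\|\theta\|_{\mathcal V}$. Then $\|\theta+Z_{\Sigma_\pi}\|_{\mathcal V}\ge\|\theta\|_{\mathcal V}+c^\top Z_{\Sigma_\pi}$. The last term is centred normal with variance at most one, so (2) gives the bound.

Finally, Lemma S3 gives $z_{\alpha/2}^2\le t_\alpha\le x_\alpha$. Both $x_\alpha$ and $z_\alpha^2$ equal $2\log(1/\alpha)+O\{\log\log(1/\alpha)\}$ as $\alpha\to0$, so $x_\alpha^{1/2}-z_\alpha\to0$. ∎
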